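\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rel}{\mathrel{\rho}}

\begin{document}

\title[Structural matrix algebras, gradings and a determinant]
{Structural matrix algebras, flag gradings and a determinant expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Be\c{s}leag\u{a} and D\u{a}sc\u{a}lescu proved that the gradings
induced on a structural matrix algebra by graded generalized flags
are classified by the orbits of a double semidirect product. We give
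a short proof of their theorem, based on expanding the determinant of
the identity matrix. It uses only elementary linear algebra, and it
applies to all good gradings, for any field, group and finite
preorder. The automorphism group of the algebra is obtained along the
way.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The most accessible gradings on an algebra of matrices are the good
ones, in which the matrix units are homogeneous. Such a grading is a
finite list of degrees, and the problem is to decide when two lists
give isomorphic graded algebras. This note gives a short solution for
structural matrix algebras.

Throughout, $k$ is a field, $G$ is a group, and $\rho$ is a preorder
on $\{1,\ldots,n\}$. The structural matrix algebra $A=M(\rho,k)$ is
the span in $M_n(k)$ of the matrix units $e_{ij}$ with $i\rel j$.
Be\c{s}leag\u{a} and D\u{a}sc\u{a}lescu realized $A$ as the
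endomorphism algebra of a generalized flag, and classified the
gradings that come from $G$-graded flags by the orbits of a group
acting on $G^n$ \cite[Theorem 7.1]{BD}. Full matrix algebras and
upper block triangular algebras had been treated in \cite{CDN} and
\cite{BaD}. The proof in \cite{BD} determines the lattice of
submodules of a flag, then the automorphisms of this lattice, and
uses them to pass from isomorphisms of algebras to isomorphisms of
flags. For partial orders there is a short proof in
\cite[Section 3]{TS}. It starts from the description of automorphisms
in \cite{Bac}, and uses that an invertible element has non-zero
diagonal entries, which fails for general preorders. Arbitrary good
gradings over partial orders are classified in \cite{BDW}; we quote
that paper from memory and have not compared proofs with it.

In Section \ref{sauto} we attach to an automorphism $\varphi$ of $A$
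an invertible matrix $U$ whose columns are taken from the matrices
$\varphi(e_{ii})$. After conjugation by $U$, the automorphism
permutes the matrix units up to scalars. In Section \ref{sgood} we
observe that $U$ has trivial degree if $\varphi$ is an isomorphism
between good gradings, and this classifies them. In Section
\ref{sflags} we specialize to flags. The whole proof of
\cite[Theorem 7.1]{BD} consists of Proposition \ref{key}, Theorem
\ref{good} and the rewriting in Theorem \ref{main}. The two
corollaries, which are not needed for it, recover
\cite[Theorems 4.4 and 6.3]{BD}.

Matching two families of idempotents is a classical approach to
incidence algebras, see \cite{St}. The conjugacy of complete families
of primitive orthogonal idempotents in a finite dimensional algebra
is also classical, and is usually deduced from the Krull--Schmidt
theorem, see \cite{DK}. For triangular matrices, where the diagonal
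entries dictate which columns to take, the matrix $U$ appears in
\cite[Lemma 3.5]{GT}, as a step towards diagonalization inside
complex structural matrix algebras; a version with rows is in
\cite[Section 2]{HS}. Our simplification is to let a determinant
choose the columns, as in the familiar determinantal proofs of
exchange properties of bases. This handles all preorders at once. It
needs no lattices, no radical, no Krull--Schmidt or Skolem--Noether
theorem, and no prior knowledge of $\Aut(A)$.

We keep the notation of \cite{BD}. Let $\hat i$ be the set of all $j$
with $i\rel j$ and $j\rel i$. These classes form a poset $\cC$, in
which $\hat i\leq\hat j$ means $i\rel j$. Let $\Aut_0(\cC)$ be the
group of automorphisms $g$ of this poset with $|g(\alpha)|=|\alpha|$
for all $\alpha$. For such a $g$, let $\tilde g\in S_n$ map each
class $\alpha$ increasingly onto $g(\alpha)$; then $g\mapsto\tilde g$
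is a group morphism. Let $Y=\prod_{\alpha\in\cC}S(\alpha)$ be the
group of permutations that leave every class invariant, and let
$\Aut(\rho)$ be the group of all $\pi\in S_n$ such that
$i\rel j\Leftrightarrow\pi(i)\rel\pi(j)$. Then
\begin{equation}\label{autrho}
\Aut(\rho)=\{\psi\tilde g \mid \psi\in Y,\ g\in\Aut_0(\cC)\}.
\end{equation}
Indeed, all $\psi$ and $\tilde g$ lie in $\Aut(\rho)$. Conversely,
any $\pi\in\Aut(\rho)$ induces some $g\in\Aut_0(\cC)$ on the classes,
and $\pi\tilde g^{-1}\in Y$.

A family $(u_{ij})_{i\rel j}$ of elements of a group is a
\emph{transitive function} if $u_{ij}u_{jr}=u_{ir}$ whenever
$i\rel j$ and $j\rel r$. In particular $u_{ii}=1$. Algebra morphisms
are $k$-linear, and isomorphisms of graded algebras preserve degrees.

\section{Automorphisms of structural matrix algebras}\label{sauto}

\begin{proposition}\label{key}
For any automorphism $\varphi$ of $A$ there is $\pi\in\Aut(\rho)$
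such that
$$U=\sum_{j=1}^n\varphi(e_{\pi(j)\pi(j)})\,e_{jj}$$
is invertible in $A$ and, for some scalars $a_{ij}\in k^*$,
\begin{equation}\label{intertwine}
\varphi(e_{\pi(i)\pi(j)})\,U=a_{ij}\,Ue_{ij}
\qquad\text{whenever } i\rel j.
\end{equation}
\end{proposition}

\begin{proof}
The matrices $f_i=\varphi(e_{ii})$ are non-zero orthogonal
idempotents with sum $I$. The determinant is linear in each column,
so
$$1=\det(f_1+\cdots+f_n)
=\sum_{\pi}\det\bigl(f_{\pi(1)}e_{11}+\cdots+f_{\pi(n)}e_{nn}\bigr),$$
where $\pi$ runs over all maps from $\{1,\ldots,n\}$ to itself; the
matrix indexed by $\pi$ takes its $j$th column from $f_{\pi(j)}$.
Choose $\pi$ whose term is non-zero, and let $U\in A$ be the
corresponding matrix. Its inverse is a polynomial in $U$, so it also
lies in $A$.

If some $i$ were outside the image of $\pi$, then $f_iU=0$, and hence
$f_i=0$. Thus $\pi$ is a permutation, and therefore
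$$f_{\pi(j)}U=f_{\pi(j)}e_{jj}=Ue_{jj}\qquad\text{for all } j.$$
So the automorphism $X\mapsto U^{-1}\varphi(X)U$ of $A$ sends each
$e_{\pi(j)\pi(j)}$ to $e_{jj}$, and consequently maps
$e_{\pi(i)\pi(i)}Ae_{\pi(j)\pi(j)}$ bijectively onto $e_{ii}Ae_{jj}$.
Since $e_{rr}Ae_{ss}$ is $ke_{rs}$ if $r\rel s$ and zero otherwise,
this gives both $\pi\in\Aut(\rho)$ and \eqref{intertwine}.
\end{proof}

The rest of this section is not used later. It derives the
presentation in \cite[Theorem 4.4]{BD} of the group $\Aut(A)$, which
was first computed in \cite{Co}. Let $\cT$ be the group of
$k^*$-valued transitive functions, and $A^\times$ the group of units
of $A$. For $a\in\cT$, $\pi\in\Aut(\rho)$ and $B\in A^\times$, define
automorphisms of $A$ by
$$\mu_a(e_{ij})=a_{ij}e_{ij},\qquad
p_\pi(e_{ij})=e_{\pi(i)\pi(j)},\qquad C_B(X)=BXB^{-1}.$$
We have $\mu_ap_\pi=p_\pi\mu_b$ with $b_{ij}=a_{\pi(i)\pi(j)}$. Hence
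the automorphisms $p_{\tilde g}\mu_a$ form a semidirect product
$\Aut_0(\cC)\ltimes\cT$, which acts on $A^\times$.

\begin{corollary}
The map $(B,g,a)\mapsto C_Bp_{\tilde g}\mu_a$ is a group morphism
from $A^\times\rtimes(\Aut_0(\cC)\ltimes\cT)$ onto $\Aut(A)$. Its
kernel consists of the triples
$(\diag(d_1,\ldots,d_n),\mathrm{Id},(d_i^{-1}d_j)_{i\rel j})$ with
$d_1,\ldots,d_n\in k^*$.
\end{corollary}

\begin{proof}
It is a morphism because $\theta C_B=C_{\theta(B)}\theta$ for all
$\theta\in\Aut(A)$. For $\psi\in Y$, the map $p_\psi$ is conjugation
by $\sum_ie_{\psi(i)i}\in A^\times$, so by \eqref{autrho} the image
contains every $p_\pi$. In Proposition \ref{key}, the automorphism
$C_U^{-1}\varphi p_\pi$ sends $e_{ij}$ to $a_{ij}e_{ij}$. Hence
$a\in\cT$, and $\varphi=C_U\mu_ap_\pi^{-1}$ is in the image.

If $(B,g,a)$ is in the kernel, then
$e_{ii}B=Be_{\tilde g(i)\tilde g(i)}$ is a non-zero element of
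$e_{ii}Ae_{\tilde g(i)\tilde g(i)}$ for each $i$. Thus
$\alpha\leq g(\alpha)$ for all $\alpha$. As $g$ has finite order,
$g=\mathrm{Id}$, and then $B$ is a diagonal matrix
$\diag(d_1,\ldots,d_n)$. For such a $B$, the map $C_B\mu_a$ is the
identity exactly when $a_{ij}=d_i^{-1}d_j$ for all $i\rel j$.
\end{proof}

\section{Isomorphisms between good gradings}\label{sgood}

Since $e_{ij}e_{jr}=e_{ir}$, the good $G$-gradings on $A$ correspond
to the $G$-valued transitive functions $u$, by $\deg e_{ij}=u_{ij}$.
Write $A^u$ for the graded algebra given by $u$.

\begin{theorem}\label{good}
The graded algebras $A^u$ and $A^w$ are isomorphic if and only if
there is $\pi\in\Aut(\rho)$ such that $w_{ij}=u_{\pi(i)\pi(j)}$
whenever $i\rel j$.
\end{theorem}

\begin{proof}
Given $\pi$, the map $e_{\pi(i)\pi(j)}\mapsto e_{ij}$ is a graded
isomorphism $A^u\to A^w$. Conversely, apply Proposition \ref{key} to
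a graded isomorphism $\varphi:A^u\to A^w$. Every $e_{jj}$ has trivial
degree in both gradings, so the formula for $U$ shows that it has
trivial degree in $A^w$. The two sides of \eqref{intertwine} are then
non-zero and homogeneous in $A^w$, of degrees $u_{\pi(i)\pi(j)}$ and
$w_{ij}$. Hence these degrees agree.
\end{proof}

\begin{remark}
Theorem \ref{good} remains true when $k$ is any non-zero commutative
ring. Indeed, reducing a graded isomorphism $A^u\to A^w$ modulo a
maximal ideal of $k$ gives one over a field, with the same $u$ and
$w$.
\end{remark}

\section{Classification of the gradings induced by graded flags}
\label{sflags}

A \emph{$G$-graded $\rho$-flag} $\cF=(V,(V_\alpha)_{\alpha\in\cC})$
is a graded vector space $V=\bigoplus_{x\in G}V_x$ with subspaces
$V_\alpha$ such that, for some homogeneous basis $v_1,\ldots,v_n$ of
$V$, each $V_\alpha$ is spanned by the $v_i$ with $\hat i\leq\alpha$.
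If $h_i=\deg v_i$, we call $h=(h_1,\ldots,h_n)$ a \emph{degree tuple}
of $\cF$. Every $h\in G^n$ occurs, since the degrees of a basis can
be assigned freely. The algebra $\END(\cF)$ consists of the linear
maps $f:V\to V$ preserving every $V_\alpha$, and $f$ has degree $y$
if $f(V_x)\subseteq V_{yx}$ for all $x\in G$.

A linear map $f$ preserves every $V_\alpha$ exactly when
$f(v_j)\in V_{\hat j}$ for all $j$, that is, when its matrix lies in
$A$. It has degree $y$ exactly when its $(i,j)$-entry vanishes unless
$h_i=yh_j$. Thus, as in \cite{BD},
\begin{equation}\label{flagmatrix}
\END(\cF)\simeq A^u,\qquad\text{where } u_{ij}=h_ih_j^{-1}.
\end{equation}

Next we write out the group action of \cite[Section 7]{BD}. Let
$\cC^1,\ldots,\cC^q$ be the connected components of $\cC$. Define
$c(i)$ by $\hat i\in\cC^{c(i)}$, and for $g\in\Aut_0(\cC)$ define
$\bar g\in S_q$ by $g(\cC^t)=\cC^{\bar g(t)}$. The group
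$$H=Y\rtimes(\Aut_0(\cC)\ltimes G^q)$$
consists of the triples $(\psi,g,\sigma)$, with product
$$(\psi,g,\sigma)(\psi',g',\sigma')=
\bigl(\psi\tilde g\psi'\tilde g^{-1},\ gg',\
(\sigma_{\overline{g'}(t)}\sigma'_t)_{1\leq t\leq q}\bigr).$$
It acts on $G^n$ from the right by
\begin{equation}\label{action}
\bigl(h\leftarrow(\psi,g,\sigma)\bigr)_i
=h_{\psi\tilde g(i)}\,\sigma_{c(i)}.
\end{equation}
This is an action because
$\psi\tilde g\,\psi'\widetilde{g'}
=(\psi\tilde g\psi'\tilde g^{-1})\widetilde{gg'}$ and
$c(\psi'\widetilde{g'}(i))=\overline{g'}(c(i))$.

\begin{theorem}[{\cite[Theorem 7.1]{BD}}]\label{main}
Let $\cF$ and $\cF'$ be $G$-graded $\rho$-flags with degree tuples
$h$ and $h'$. Then $\END(\cF)\simeq\END(\cF')$ as graded algebras if
and only if $h$ and $h'$ lie in the same $H$-orbit. Hence the
isomorphism classes of gradings on $M(\rho,k)$ induced by $G$-graded
$\rho$-flags are in bijection with the orbits of $H$ on $G^n$.
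\end{theorem}

\begin{proof}
By \eqref{flagmatrix} and Theorem \ref{good}, the two graded algebras
are isomorphic if and only if some $\pi\in\Aut(\rho)$ satisfies
$h'_i(h'_j)^{-1}=h_{\pi(i)}h_{\pi(j)}^{-1}$, or equivalently
$$h_{\pi(i)}^{-1}h'_i=h_{\pi(j)}^{-1}h'_j,$$
whenever $i\rel j$. This says that $h_{\pi(i)}^{-1}h'_i$ depends only
on $c(i)$. In other words, there is $\sigma\in G^q$ with
$h'_i=h_{\pi(i)}\sigma_{c(i)}$ for all $i$. By \eqref{autrho} and
\eqref{action}, such $\pi$ and $\sigma$ exist exactly when $h'$ is in
the orbit of $h$.
\end{proof}

The criterion in terms of flags, \cite[Theorem 6.3]{BD}, now follows.
It says that the components $V^t=\sum_{\alpha\in\cC^t}V_\alpha$ of
the two flags agree up to a relabelling and shifts of degrees. The
shifts are on the right, as in condition (3) of that theorem; the
``left degree'' in its condition (2) should be read as a right
degree.

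\begin{corollary}
We have $\END(\cF)\simeq\END(\cF')$ as graded algebras if and only if
there are $g\in\Aut_0(\cC)$, $\sigma\in G^q$ and a linear isomorphism
$\gamma:V\to V'$ such that
$$\gamma(V_\alpha)=V'_{g(\alpha)}\qquad\text{and}\qquad
\gamma\bigl((V^t)_{x\sigma_t}\bigr)=(V'^{\,\bar g(t)})_x$$
for all $\alpha\in\cC$, $1\leq t\leq q$ and $x\in G$.
\end{corollary}

\begin{proof}
If the graded algebras are isomorphic, Theorem \ref{main} gives
$(\psi,g,\sigma)\in H$ with $h_i=h'_{\psi\tilde g(i)}\sigma_{c(i)}$
for all $i$. Take $\gamma(v_i)=v'_{\psi\tilde g(i)}$, where $(v'_i)$
is the basis of $V'$ with degrees $h'$. Conversely, the first
condition makes $f\mapsto\gamma f\gamma^{-1}$ an algebra isomorphism
$\END(\cF)\to\END(\cF')$. If $f$ has degree $y$, it maps
$(V^t)_{x\sigma_t}$ into $(V^t)_{yx\sigma_t}$, so
$\gamma f\gamma^{-1}$ has degree $y$ by the second condition.
\end{proof}

\begin{example}
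(1) If $\cC$ is a chain with classes of sizes $m_1,\ldots,m_r$, then
$q=1$ and $\Aut_0(\cC)$ is trivial. So
$H=S_{m_1}\times\cdots\times S_{m_r}\times G$, and Theorem \ref{main}
gives the orbit descriptions of \cite{BaD} and, for $r=1$, of
\cite{CDN}.

(2) Let $n=4$, and let $\rho$ be the partial order whose strict
relations are $i\rel j$ for $i\in\{1,2\}$ and $j\in\{3,4\}$. A good
grading is an arbitrary array
$\left(\begin{smallmatrix}u_{13}&u_{14}\\u_{23}&u_{24}
\end{smallmatrix}\right)$ of elements of $G$. As noted in \cite{BD},
it need not come from a flag. By Theorem \ref{good}, two arrays give
isomorphic gradings exactly when they differ by permutations of the
rows and of the columns.
\end{example}

\end{document}
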